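\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vc}{{\bf c}}
\newcommand{\vg}{{\bf g}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\beta}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\fmaj}{\operatorname{fmaj}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\dg}[2]{\left(\begin{smallmatrix}#1\\#2\end{smallmatrix}\right)}

\title[Energy and coinvariants of $B_n\times B_n$]{An energy argument for the tensor square of the hyperoctahedral coinvariant space}
\author{Claude}
\date{Autonomous unpublished manuscript}

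\begin{document}

\begin{abstract}
We give a short proof of the description, due to Bergeron and Biagioli, of the trivial and alternating components of the tensor square of the coinvariant space of $B_n$. The straightening of diagonal invariants is reduced to one identity for a quadratic function of the exponents.
\end{abstract}
\maketitle
{\parskip=0pt\footnotesize\tableofcontents}
\parskip=6pt

\section{Introduction}

Let $\cC$ be the tensor square of the coinvariant space of the hyperoctahedral group $B_n$. Bergeron and Biagioli \cite{BB} showed that its trivial component has a basis of monomial invariants indexed by ``compact diagrams''. They also gave bijections that reduce arbitrary diagrams to compact ones, and found the bigraded Hilbert series of the trivial and alternating components. Our aim is to prove all of this by a shorter route.

The main difficulty is to show that the straightening of an invariant terminates. In \cite{BB}, a compact invariant is multiplied by two monomial symmetric functions, and the terms of the triple product have to be compared. Linear independence then comes from a dimension formula, obtained through Chevalley's theorem and characters. G\'omez \cite{Gomez} gives a detailed proof for a close variant of the basis, using a two-stage total order on monomials. Caselli \cite{Caselli} treats projective reflection groups, after developing their descent representations. For the symmetric group see \cite{Allen,BL}, and for the approach through Stanley--Reisner rings see \cite{GS,Reiner}.

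Here we give an exponent pair $(a,b)$ the \emph{energy} $(a^2+b^2,\,2ab)$. Replacing $a$ by $a+2$ raises the energy by $4(a+1,b)$, so the largest pairs gain the most. This observation replaces the order on monomials and the analysis of triple products. Independence follows by counting, and the only result quoted for the trivial component is the fundamental theorem of symmetric polynomials.

Several ingredients are borrowed. The bijections rest on the standardization argument of Garsia and Gessel \cite{GG}. Removing one elementary symmetric factor at a time is a familiar reduction (see e.g., \cite{Gobel}). Blum-Smith and Coskey \cite{BC} use the sum of the squares of the exponents to straighten symmetric polynomials in one set of variables. That sum does not suffice for two sets. What we add is the second coordinate $2ab$, which breaks the ties for both sets at once.

Sections \ref{sec_diag} and \ref{sec_group} set up notation. The bijection and the basis, which are Theorem 12.1 and Proposition 13.1 of \cite{BB}, are obtained in Sections \ref{sec_bij} and \ref{sec_basis}. The last two sections deal with the alternating component. No result of \cite{BB} is assumed.

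\section{Diagonally invariant and alternating polynomials}\label{sec_diag}

We write $\be=\be(1)\cdots\be(n)$ for a signed permutation in $B_n$, with bars on negative entries, and we always put $\s(i):=|\be(i)|$. The underlying permutation of $\be^{-1}$ is $\s^{-1}$, and $\be^{-1}(\s(i))$ has the same sign as $\be(i)$. The group acts on
$$R:=\QQ[\x,\y]=\QQ[x_1,\ldots,x_n,y_1,\ldots,y_n]$$
by $x_i\mapsto\pm x_{\s(i)}$ and $y_i\mapsto\pm y_{\s(i)}$, both signs being that of $\be(i)$. Let $R^{B_n}$ be the space of invariants, and $R^\pm$ the space of \emph{alternating} polynomials, those with $\be\cdot f=\det(\be)f$ for all $\be$. Both are modules over
$$A:=\QQ[\x]^{B_n}\otimes\QQ[\y]^{B_n}.$$
Let $\cP_n$ be the set of partitions whose parts are at most $n$, the empty one included. Write $e_k(\x^2)$ for the $k$th elementary symmetric polynomial in $x_1^2,\ldots,x_n^2$, and $e_\la:=e_{\la_1}e_{\la_2}\cdots$. By the fundamental theorem of symmetric polynomials, the products $e_\la(\x^2)e_\mu(\y^2)$, with $\la,\mu\in\cP_n$, form a linear basis of $A$.

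If $A_+$ denotes the elements of $A$ without constant term, then $\cC=R/A_+R$. Averaging over $B_n$, with or without the factor $\det(\be)$, is $A$-linear. Hence the trivial and alternating components of $\cC$ are
\begin{equation}\label{quotients}
\cC^{B_n}=R^{B_n}/A_+R^{B_n},\qquad \cC^\pm=R^\pm/A_+R^\pm .
\end{equation}
We write $H_{q,t}$ for the Hilbert series with respect to the degrees in $\x$ and in $\y$.

Throughout, pairs of integers are compared \emph{lexicographically}. A \emph{cell} is a pair $(a,b)\in\NN^2$. An \emph{$e$-diagram} is a multiset of $n$ cells with $a+b$ even, and an \emph{$o$-diagram} is a set of $n$ distinct cells with $a+b$ odd. The cells of a diagram are listed in increasing order, as the columns of
$$D=\begin{pmatrix}a_1&\cdots&a_n\\ b_1&\cdots&b_n\end{pmatrix}.$$
Its \emph{weight} is $|D|:=(|\va|,|\vb|)$, where $|\va|:=a_1+\cdots+a_n$. For an $e$-diagram $D$, let $M(D)$ be the sum of the distinct monomials obtained from $\x^\va\y^\vb$ by permuting the cells.

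Changing the signs of $x_i$ and $y_i$ multiplies $\x^\va\y^\vb$ by $(-1)^{a_i+b_i}$. It follows that the $M(D)$ form a linear basis of $R^{B_n}$. Likewise the determinants $\det\big(x_i^{a_j}y_i^{b_j}\big)$, indexed by $o$-diagrams, form a linear basis of $R^\pm$. In both cases the bidegree is the weight of the diagram.

\section{Signed permutations and compatible sequences}\label{sec_group}

Order the letters by $\bar1\prec\cdots\prec\bar n\prec1\prec\cdots\prec n$, and let $\Des(\be)$ be the set of $i$ with $\be(i)\succ\be(i+1)$. The \emph{flag-major index} of \cite{AR} is
$$\fmaj(\be):=2\sum_{i\in\Des(\be)}i\;+\;\#\{i\mid\be(i)<0\}.$$
As in \cite{BB}, define the sequence $\vg(\be)$ by
$$g_i(\be):=2\,\#\{j\in\Des(\be)\mid j<i\}+\eta_i,$$
where $\eta_i$ is $1$ if $\be(i)>0$ and $0$ otherwise. Let $w_0:=n\cdots2\,1$. The involution $\be^\circ:=-w_0\be w_0$ commutes with inversion. It exchanges the numbers of positive and negative entries, and turns a descent $j$ into a descent $n-j$. Therefore
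\begin{equation}\label{fmaj}
|\vg(\be)|=\fmaj(\be^\circ),\qquad |\vg(\be^{-1})|=\fmaj\big((\be^\circ)^{-1}\big).
\end{equation}

The \emph{gaps} of a sequence $\va$ are the $n$ numbers $a_1,\,a_2-a_1,\ldots,a_n-a_{n-1}$. The first gap of $\vg(\be)$ is $\eta_1$, and the others are
\begin{equation}\label{gaps}
g_{i+1}(\be)-g_i(\be)=\begin{cases}
1&\text{if $\be(i)$ and $\be(i+1)$ have opposite signs},\\
0&\text{if they have the same sign and $\s(i)<\s(i+1)$},\\
2&\text{if they have the same sign and $\s(i)>\s(i+1)$}.
\end{cases}
\end{equation}
We call $\va\in\NN^n$ \emph{$\be$-compatible} when it satisfies the two conditions:
\begin{itemize}
\item[] (\emph{parity}) $a_i$ is odd if and only if $\be(i)>0$;
\item[] (\emph{order}) $(a_1,\s(1))<(a_2,\s(2))<\cdots<(a_n,\s(n))$.
\end{itemize}
Let $\omega_k:=(0,\ldots,0,1,\ldots,1)\in\NN^n$ have $k$ ones, and put $\omega_\la:=\omega_{\la_1}+\omega_{\la_2}+\cdots$.

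\begin{lem}\label{compatible}
The map $\la\mapsto\vg(\be)+2\omega_\la$ is a bijection from $\cP_n$ to the set of $\be$-compatible sequences.
\end{lem}

\begin{proof}
The parity condition prescribes the parity of each gap. The order condition says that $a_{i+1}-a_i\geq0$, strictly when $\s(i)>\s(i+1)$. The least values thus allowed for the gaps are $\eta_1$ and the numbers (\ref{gaps}). So $\va$ is compatible exactly when each of its gaps exceeds that of $\vg(\be)$ by an element of $2\NN$. Finally, adding $2\omega_k$ raises the $k$th gap from the end by $2$ and changes no other gap.
\end{proof}

\section{The bijection}\label{sec_bij}

For $\be\in B_n$ and $\la,\mu\in\cP_n$, let $D(\be,\la,\mu)$ be the list of cells
\begin{equation}\label{defD}
(a_i,c_{\s(i)})_{1\leq i\leq n},\qquad\text{where}\quad \va=\vg(\be)+2\omega_\la,\quad \vc=\vg(\be^{-1})+2\omega_\mu .
\end{equation}
The \emph{compact $e$-diagrams} of \cite{BB} are the $D_\be:=D(\be,\emptyset,\emptyset)$.

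\begin{thm}\label{bijection}
The list $D(\be,\la,\mu)$ is weakly increasing, and $(\be,\la,\mu)\mapsto D(\be,\la,\mu)$ is a bijection from $B_n\times\cP_n\times\cP_n$ to the set of $e$-diagrams. Moreover
\begin{equation}\label{weight}
|D(\be,\la,\mu)|=|D_\be|+2(|\la|,|\mu|).
\end{equation}
\end{thm}

\begin{proof}
Take any list of cells $(a_i,b_i)_{1\le i\le n}$. In view of Lemma \ref{compatible}, we look for all $\be$ such that $\va$ is $\be$-compatible and the sequence $\vc$ defined by $c_{\s(i)}=b_i$ is $\be^{-1}$-compatible.

The order condition on $\vc$ says that $\s(i)$ is the rank of $(b_i,i)$ among the pairs $(b_1,1),\ldots,(b_n,n)$. This determines $\s$. For this $\s$ we have $\s(i)<\s(i+1)$ if and only if $b_i\leq b_{i+1}$, so the order condition on $\va$ says that the list is weakly increasing. The two parity conditions say that $a_i$ and $b_i$ are both odd when $\be(i)>0$, and both even when $\be(i)<0$.

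Thus $\be$ exists exactly when the list is an $e$-diagram, and it is then unique. Formula (\ref{weight}) holds because $|\omega_\la|=|\la|$.
\end{proof}

The signed permutation found in this proof is the \emph{classifying signed permutation} of the diagram, in the terminology of \cite{BB}, and $D_\be$ is its \emph{compactification}. By (\ref{defD}), $D_\be$ is entrywise the smallest diagram classified by $\be$. For instance, the running example of \cite{BB},
$$\begin{pmatrix}0&0&1&2&2&6&8&9&9\\0&0&5&6&6&4&0&5&9\end{pmatrix},$$
gives $\be=\bar1\,\bar2\,5\,\bar7\,\bar8\,\bar4\,\bar3\,6\,9$ and $\vc=(0,0,0,4,5,5,6,6,9)$. Here
$$\vg(\be)=(0,0,1,2,2,4,6,7,7),\qquad\vg(\be^{-1})=(0,0,0,2,3,3,4,4,5),$$
so that $\la=(4)$ and $\mu=(6,1)$.

Let $D^*$ be the diagram obtained by exchanging the two coordinates of every cell of $D$. Reindexing (\ref{defD}) by $j=\s(i)$ gives
\begin{equation}\label{transpose}
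D(\be,\la,\mu)^*=D(\be^{-1},\mu,\la).
\end{equation}

\section{A basis for the trivial component of $\cC$}\label{sec_basis}

Define the \emph{energy} of an $e$-diagram by
$$E(D):=\sum_{(a,b)\in D}(a^2+b^2,\;2ab)\ \in\NN^2,$$
cells being counted with multiplicity. Clearly $E(D^*)=E(D)$. The lexicographic order on $\NN^2$ is a well-order, and it is preserved by addition.

\begin{lem}\label{energy}
Let $D$ be an $e$-diagram and $1\leq k\leq n$. Let $D^+$ be obtained by adding $(2,0)$ to the last $k$ cells of $D$. Then $E(D)<E(D^+)$, and
$$e_k(\x^2)\,M(D)=\gamma\,M(D^+)+\sum_{E(D')<E(D^+)}\gamma_{D'}\,M(D')$$
with integer coefficients and $\gamma>0$.
\end{lem}

\begin{proof}
For a $k$-subset $S$ of $\{1,\ldots,n\}$, let $D_S$ be obtained by adding $(2,0)$ to the cells of $D$ indexed by $S$. The monomials of $e_k(\x^2)M(D)$ are exactly those whose diagram is some $D_S$. This invariant is therefore a combination of the $M(D_S)$ with positive integer coefficients. Now
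\begin{equation}\label{key}
E(D_S)=E(D)+4\sum_{i\in S}(a_i+1,\;b_i).
\end{equation}
The sum is positive. It is maximal exactly when the cells indexed by $S$ are, as a multiset, the $k$ largest cells of $D$, and in that case $D_S=D^+$.
\end{proof}

\begin{thm}\label{basis}
The polynomials $M_\be:=M(D_\be)$, for $\be\in B_n$, form a basis of $R^{B_n}$ as an $A$-module. Their classes form a bihomogeneous basis of $\cC^{B_n}$, and
$$H_{q,t}(\cC^{B_n})=\sum_{\be\in B_n}q^{\fmaj(\be)}\,t^{\fmaj(\be^{-1})}.$$
\end{thm}

\begin{proof}
Let $L$ be the $A$-module generated by the $M_\be$. By (\ref{transpose}), it is stable under the exchange of $\x$ and $\y$. We show that $M(D)\in L$ for every $D=D(\be,\la,\mu)$, by induction on $E(D)$.

If $\la$ and $\mu$ are empty, then $M(D)=M_\be$. If $\la$ has a part $k$, remove it, and let $D^-$ be the diagram of the resulting triple. By (\ref{defD}), adding $(2,0)$ to the last $k$ cells of $D^-$ gives $D$. Lemma \ref{energy} then expresses $M(D)$ through $e_k(\x^2)M(D^-)$ and other $M(D')$, where $D^-$ and the $D'$ have smaller energy than $D$. Hence $M(D)\in L$. If $\mu$ has a part, apply this argument to $D^*$, and exchange $\x$ and $\y$.

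So the products $e_\la(\x^2)e_\mu(\y^2)M_\be$ span $R^{B_n}$ over $\QQ$. By Theorem \ref{bijection}, in each bidegree there are exactly as many of them as there are basis elements $M(D)$. They are therefore linearly independent, which proves the first assertion. The others follow from (\ref{quotients}) and (\ref{fmaj}).
\end{proof}

The even cells have generating function $(1+qt)/((1-q^2)(1-t^2))$. Writing $h_n[\,\cdot\,]$ for the complete symmetric function evaluated at the monomials of a series, we obtain
$$H_{q,t}(R^{B_n})=h_n\left[\frac{1+qt}{(1-q^2)(1-t^2)}\right]=\frac{\sum_{\be\in B_n}q^{\fmaj(\be)}t^{\fmaj(\be^{-1})}}{\prod_{i=1}^n(1-q^{2i})(1-t^{2i})}.$$

For example, with $n=2$, two successive steps of the straightening are
\begin{align*}
M\dg{0&2}{0&4}&=e_1(\x^2)\,M\dg{0&0}{0&4}-M\dg{0&2}{4&0},\\
M\dg{0&2}{4&0}&=e_1(\y^2)\,M\dg{0&2}{2&0}-M\dg{0&2}{2&2}.
\end{align*}
The three diagrams with first row $(0,2)$ and weight $(2,4)$ have energies
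$$(20,16)>(20,0)>(12,8).$$
The first step shows that the sum of squares alone is not enough. The second rows, $(0,4)$, $(4,0)$ and $(2,2)$, show that a lexicographic comparison of the entries, from either end, would not do either.

\begin{rem}
In Lemma \ref{energy} one has $\gamma=1$. Indeed, $\gamma$ counts the $k$-subsets $S$ such that subtracting $(2,0)$ from the cells $(a_i^+,b_i)$ of $D^+$, for $i\in S$, gives back $D$. The first coordinate of the energy forces $\sum_{i\in S}a_i^+$ to equal the sum of the last $k$ entries of $\va^+$. These entries are strictly larger than all the others, so $S$ is unique. The proof of Theorem \ref{basis} thus shows that the $M_\be$ are also a basis of $\ZZ[\x,\y]^{B_n}$ over $\ZZ[\x]^{B_n}\otimes\ZZ[\y]^{B_n}$.
\end{rem}

\section{Compact $o$-diagrams}

Put $\be^\vee:=-w_0\be^{-1}$. Its signs are opposite to those of $\be^{-1}$, and its underlying permutation is $j\mapsto n+1-\s^{-1}(j)$. The first gaps of $\vg(\be^{-1})$ and $\vg(\be^\vee)$ add up to $1$. By (\ref{gaps}), their gaps in any other position add up to $2$. Hence
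\begin{equation}\label{complement}
g_j(\be^\vee)=2j-1-g_j(\be^{-1}).
\end{equation}
Define $D^s(\be,\la,\mu)$ as in (\ref{defD}), but with $\vc=\vg(\be^\vee)+2\omega_\mu$, and let $D^s_\be:=D^s(\be,\emptyset,\emptyset)$. By (\ref{complement}), $D^s_\be$ arises from $D_\be$ on replacing each $b_i$ by $2\s(i)-1-b_i$. These are the \emph{compact $o$-diagrams} of \cite{BB}, and
\begin{equation}\label{oweight}
|D^s_\be|=\big(|\vg(\be)|,\;n^2-|\vg(\be^{-1})|\big).
\end{equation}

\begin{thm}\label{obijection}
The map $(\be,\la,\mu)\mapsto D^s(\be,\la,\mu)$ is a bijection from $B_n\times\cP_n\times\cP_n$ to the set of $o$-diagrams, and $|D^s(\be,\la,\mu)|=|D^s_\be|+2(|\la|,|\mu|)$.
\end{thm}

\begin{proof}
We argue as for Theorem \ref{bijection}, now requiring $\vc$ to be $\be^\vee$-compatible. The order condition on $\vc$ says that $\s(i)$ is the rank of $(b_i,-i)$. Then $\s(i)<\s(i+1)$ if and only if $b_i<b_{i+1}$, so the order condition on $\va$ says that the list of cells is strictly increasing. The parity conditions say that $a_i+b_i$ is odd, and that $\be(i)>0$ exactly when $a_i$ is odd. Thus $\be$ exists exactly for $o$-diagrams, and is unique. The weight formula is again immediate.
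\end{proof}

Counting $o$-diagrams by weight, and using (\ref{fmaj}) and (\ref{oweight}), we get
$$H_{q,t}(R^\pm)=e_n\left[\frac{q+t}{(1-q^2)(1-t^2)}\right]=\frac{\sum_{\be\in B_n}q^{\fmaj(\be)}t^{n^2-\fmaj(\be^{-1})}}{\prod_{i=1}^n(1-q^{2i})(1-t^{2i})}.$$

\section{The alternating component of $\cC$}

To pass from $R^\pm$ to $\cC^\pm$ we use the flip operator of \cite{BL,BB}. Let $J$ be the ideal of $\QQ[\y]$ generated by $e_1(\y^2),\ldots,e_n(\y^2)$, and let
$$\Delta(\y):=y_1\cdots y_n\prod_{i<j}(y_i^2-y_j^2),$$
an alternating polynomial of degree $n^2$. We quote one classical fact, a theorem of Steinberg \cite{Steinberg} in the case of $B_n$: for $h\in\QQ[\y]$,
\begin{equation}\label{steinberg}
h(\partial\y)\,\Delta(\y)=0\quad\Longleftrightarrow\quad h\in J.
\end{equation}
Here $h(\partial\y)$ is obtained by substituting $\partial/\partial y_i$ for $y_i$.

\begin{thm}\label{alternating}
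The polynomials $N_\be:=M_\be(\x,\partial\y)\,\Delta(\y)$, for $\be\in B_n$, form a basis of $R^\pm$ as an $A$-module, and $N_\be$ has bidegree $|D^s_\be|$. Their classes form a basis of $\cC^\pm$, and
$$H_{q,t}(\cC^\pm)=\sum_{\be\in B_n}q^{\fmaj(\be)}\,t^{n^2-\fmaj(\be^{-1})}.$$
\end{thm}

\begin{proof}
By (\ref{steinberg}), the space $\QQ[\y]/J$ vanishes in degrees above $n^2$, and $h\mapsto h(\partial\y)\Delta$ induces a linear endomorphism of it. This endomorphism is injective, hence bijective. Indeed, if $u=h(\partial\y)\Delta$ lies in $J$, then
$$u(\partial\y)\,u=h(\partial\y)\,u(\partial\y)\Delta=0.$$
The constant term of the left side is a positively weighted sum of the squares of the coefficients of $u$. So $u=0$, and $h\in J$.

Tensoring with the coinvariant space in $\x$, we see that $\Theta(f):=f(\x,\partial\y)\Delta(\y)$ induces a bijection of $\cC$. Since signed permutations are orthogonal, we have $w\cdot\Theta(f)=\det(w)\,\Theta(w\cdot f)$ for $w\in B_n$. Thus $N_\be\in R^\pm$, and $\Theta$ maps $\cC^{B_n}$ onto $\cC^\pm$. By Theorem \ref{basis}, the classes of the $N_\be$ form a basis of $\cC^\pm$. Their bidegrees are given by (\ref{oweight}), and the Hilbert series follows from (\ref{fmaj}).

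By (\ref{quotients}) and induction on the degree, the $N_\be$ generate $R^\pm$ over $A$. By Theorem \ref{obijection}, in each bidegree the number of products $e_\la(\x^2)e_\mu(\y^2)N_\be$ equals the dimension of $R^\pm$. These products are therefore linearly independent.
\end{proof}

\end{document}
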